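# Strict BV relaxed area of maps into $\mathbb R^3$: finiteness and explicit formula in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the area of graphs, relaxed with respect to strict $BV$ convergence, for maps from an $n$-dimensional domain into $\mathbb R^3$, where this functional is nonlocal. For every $BV$ map it is comparable to the sum of two Plateau terms, which identifies its domain. For every $W^{1,2}$ map we compute it exactly: the energy gap is the least volume of a surface, fibred in spheres, that spans the boundary of the graph. The main geometric tool is that every integral 2-cycle in $\mathbb R^3$ is a limit of spheres of comparable area. We show that this fails in $\mathbb R^4$, which gives a new obstruction to the approximation of Cartesian currents.

**AMS subject classification:** 49J45, 49Q05, 49Q15, 49Q20.

## Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded Lipschitz domain. The graph of a smooth map $u:\Omega\to\mathbb R^m$ has area
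$$\mathcal A(u)=\int_\Omega\Big(1+\sum_{j\ge1}|M_j(\nabla u)|^2\Big)^{1/2}dx,$$
where $M_j$ collects the minors of order $j$. We keep this notation for Sobolev maps. For $u\in BV(\Omega,\mathbb R^m)$ the strict relaxed area is
$$\overline{\mathcal A}_{BV}(u)=\inf\Big\{\liminf_k\mathcal A(u_k):\ u_k\in C^1,\ u_k\to u\text{ in }L^1,\ |Du_k|(\Omega)\to|Du|(\Omega)\Big\}.$$
The two basic problems are to decide when this number is finite and to compute it.

If only $L^1$ convergence is required, the relaxed area is not subadditive in the domain, as De Giorgi [DG] conjectured and Acerbi and Dal Maso [AD] proved. Even the vortex $x/|x|$ in a disc then needs a long analysis [BES]. Strict convergence behaves better on planar domains. There it yields a measure [Sc], and formulas are known for circle-valued, piecewise Lipschitz and homogeneous maps [BCS1, BCS2, Ca].

Carano and Mucci [CM] computed $\overline{\mathcal A}_{BV}$ on $W^{1,1}(B^n,\mathbb S^1)$ for every $n$; see [MS] for other polyconvex energies. They also found that for $n=m=3$ the functional is nonlocal again. We treat the case $m=3$ in every dimension.

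Two quantities bound the relaxed area from below. The first is
$$\mathcal C(u)=\inf\{\mathbf M(T):T\in\mathcal T_u\},$$
where $\mathcal T_u$ is the class of Cartesian currents over $u$ compatible with strict convergence (Section 1.1).

The second involves loops. Let $F_\gamma(x,\delta)$ be the square with corner $x$, side $\delta$ and coordinate directions $\gamma$. For almost every such square $F\subset\Omega$, filling the jumps of $u|_{\partial F}$ with segments gives a closed rectifiable curve. Let $\operatorname{Plat}(u,F)$ be the infimum of the areas of Lipschitz discs spanning it, and put
$$\mathcal P_\delta(u)=\delta^{-2}\sum_{|\gamma|=2}\int_{\{x:\,F_\gamma(x,\delta)\subset\Omega\}}\operatorname{Plat}(u,F_\gamma(x,\delta))\,dx,\qquad \mathcal P(u)=\liminf_{\delta\to0}\mathcal P_\delta(u).$$
These two quantities determine the domain.

**Theorem A.** *There is $C=C(n)$ such that, for every $u\in BV(\Omega,\mathbb R^3)$,*
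$$C^{-1}\big(\mathcal C(u)+\mathcal P(u)\big)\le\overline{\mathcal A}_{BV}(u)\le C\big(\mathcal C(u)+\mathcal P(u)\big).$$
*If $\mathcal P(u)<\infty$, then every $T\in\mathcal T_u$ is the weak limit of smooth graphs of area at most $C(\mathbf M(T)+\mathcal P(u))$, along a sequence converging strictly to $u$.*

For $W^{1,2}$ maps we find the exact value. Let $\mathcal V_j$ be the class of integer multiplicity (i.m.) rectifiable $n$-currents of finite mass in $\Omega\times\mathbb R^3$ that vanish on forms with fewer than $j$ differentials $dy$. With $G_u$ the graph current, set
$$\mathbf m(u)=\inf\{\mathbf M(S):S\in\mathcal V_2,\ \partial S=-\partial G_u\}.$$
A *family of spheres* is a Lipschitz map
$$\Phi:[0,1]^{n-2}\times\mathbb S^2\to\Omega\times\mathbb R^3,\qquad\Phi(p,q)=(\phi(p),f(p,q)).$$
It carries a current $[\![\Phi]\!]\in\mathcal V_2$ and has a volume $\operatorname{vol}(\Phi)$, counted with multiplicity. Define
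$$\mathbf m_{\rm sph}(u)=\lim_{\varepsilon\to0}\ \inf\Big\{\sum_i\operatorname{vol}(\Phi_i)+\mathbf M(V)\Big\}.$$
The infimum is over finitely many families $\Phi_i$ and currents $V\in\mathcal V_3$ such that
$$\partial\Big(\sum_i[\![\Phi_i]\!]+V+R\Big)=-\partial G_u\quad\text{for some }R\in\mathcal V_2\text{ with }\mathbf M(R)\le\varepsilon.\tag{0.1}$$
Both $\mathbf m$ and $\mathbf m_{\rm sph}$ depend only on $\Omega$ and $\partial G_u$.

**Theorem B.** *Let $u\in W^{1,2}(\Omega,\mathbb R^3)$ with $\mathcal A(u)<\infty$. Then*
$$\overline{\mathcal A}_{BV}(u)=\mathcal A(u)+\mathbf m_{\rm sph}(u),\qquad\mathbf m(u)\le\mathbf m_{\rm sph}(u)\le C(n)\,\mathbf m(u).$$

Thus finiteness is a purely homological question in $W^{1,2}$. The value is not: Section 2 gives a map with $\mathbf m_{\rm sph}>\mathbf m$.

In Theorem A the discs and the current need not be related to each other. On a square they differ by a 2-cycle, which a smooth graph has to reproduce with spheres. The next theorem says when this is possible. A *sphere* is a Lipschitz map $f:\mathbb S^2\to\mathbb R^m$, and $[\![f]\!]=f_\#[\![\mathbb S^2]\!]$.

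**Theorem C.** *(a) Every compactly supported integral 2-cycle $Z$ in $\mathbb R^3$ is a weak limit of spheres of area at most $C\,\mathbf M(Z)$, where $C$ is an absolute constant.*

*(b) For $m\ge4$, some compactly supported integral 2-cycle in $\mathbb R^m$ is not a weak limit of spheres of bounded area. Moreover, some $T\in\mathcal T_0$ is not a weak limit of smooth graphs of bounded area.*

Several ideas come from earlier work. The Hurewicz theorem was used for area problems by White [Wh]. With it, Mucci [Mu1] proved that a Cartesian map can be approximated in area exactly when almost all its planar restrictions can. The proof of Theorem C(a) is related to Young's decomposition of cycles through quasiminimizers [Yo], and to the flatness of quasiminimizers in [AP]. Part (b) combines a construction of the kind introduced by Schioppa [Sch] with planar separators [LT, MT]. It is close in spirit to de Thélin's laminarity theorem [dT].

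Section 1 fixes the notation and Section 2 contains the example. In Section 3 we prove Theorems A and B from two technical results. These and Theorem C(a) are proved in Section 4. Section 5 proves Theorem C(b) and lists what remains open.

## 1. Notation and preliminary results

We follow [AFP, Fe, GMS]. Points of $\Omega\times\mathbb R^3$ are written $z=(x,y)$, and $\pi(z)=x$. Constants $C$ depend only on $n$.

For a sphere $f$ in $\mathbb R^3$, the winding number $\deg_f$ satisfies $[\![f]\!]=\partial(\deg_f[\![\mathbb R^3]\!])$. Finitely many spheres can be joined by arcs into a single sphere; currents and areas then add. In the same way a sphere can be attached to a map on a square without changing its boundary values.

### 1.1. Cartesian currents and strata

For multi-indices $\gamma\subset\{1,\dots,n\}$ and $\beta\subset\{1,2,3\}$, let $\omega_{\gamma\beta}=\pm dy^\beta\wedge dx^{\bar\gamma}$, with the sign for which $dx^\gamma\wedge(\pm dx^{\bar\gamma})=dx$.

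Let $T$ be an i.m. rectifiable $n$-current of finite mass, with carrier $\mathcal M$, multiplicity $\theta$ and orientation $\xi$. Its components are the measures $T^{\gamma\beta}=T\llcorner\omega_{\gamma\beta}$ with $|\gamma|=|\beta|$. Those with $|\beta|=j$ form the *stratum of order $j$*. We put $T^\beta=(T^{\gamma\beta})_\gamma$ and split $\xi=\sum_\beta\xi^\beta$ accordingly.

The *order* $j(z)$ of a point of $\mathcal M$ is the dimension of the intersection of its tangent plane with $\{0\}\times\mathbb R^3$. It is the least $|\beta|$ with $\xi^\beta(z)\ne0$.

The class $\mathcal T_u$ consists of those $T$ that have no boundary in $\Omega\times\mathbb R^3$ and satisfy
$$T^{\emptyset\emptyset}(\varphi)=\int_\Omega\varphi(x,u(x))\,dx,\qquad T^{il}(\varphi)=\int_\Omega\int_0^1\varphi(x,u^t(x))\,dt\,dD_iu^l.\tag{1.1}$$
Here $u^t=tu^++(1-t)u^-$ on the jump set, and $u^t$ is the precise representative elsewhere. The first stratum thus has mass $|Du|(\Omega)$. The same definition is used for other targets.

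If smooth maps of bounded area converge strictly to $u$, a subsequence of their graphs converges to an element of $\mathcal T_u$ [JJ, Mu2, MS]. For $u$ as in Theorem B, $\mathcal T_u$ consists of the currents $T=G_u+S$ with $S\in\mathcal V_2$ and $\partial S=-\partial G_u$. For these, $\|T\|=\|G_u\|+\|S\|$.

### 1.2. Restrictions to squares

The following fact is essentially in [BCS2, Sc]. It also shows that the integrand of $\mathcal P_\delta$ is measurable.

**Lemma 1.1.** *If smooth maps $u_k$ converge strictly to $u$, then along a subsequence $\operatorname{Plat}(u_k,F)\to\operatorname{Plat}(u,F)$ for almost every coordinate square $F\subset\Omega$ of a given side.*

*Proof.* Reshetnyak's continuity theorem gives $\int|\partial_iu_k|\to|D_iu|(\Omega)$. By lower semicontinuity on lines and Fatou's lemma, a subsequence converges strictly on almost every edge $e$.

Parametrize the graph of $u_k|_e$ with constant speed. A uniform limit of these curves passes in order through the graph of $u|_e$, and the length of its $y$-component is at most the variation of $u|_e$. It therefore crosses each jump along a segment.

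So the boundary loops converge uniformly after reparametrization, with bounded lengths. The linear homotopy to the limit loop then has area tending to zero. ∎

### 1.3. Grids and intersection numbers

Given $\delta,\eta>0$, choose $a\in[0,\delta)^n$ and $b\in[0,\eta)^3$ independently and uniformly at random. Let $K$ be the complex of closed cells of the grid $a+\delta\mathbb Z^n$ contained in $\Omega$. Let $L$ be the complex of the grid $b+\eta\mathbb Z^3$. Skeleta are written $K^{(j)}$ and $L^{(j)}$. The dual $F^*$ of a cell $F$ has the same centre and side, and the complementary directions.

For $j$-cells $F\in K$ and $\tau\in L$ with directions $\gamma$ and $\beta$, put
$$c_T(F,\tau)=\sum_{\mathcal M\cap(F\times\tau^*)}\theta\,\operatorname{sgn}\langle\omega_{\gamma\beta},\xi\rangle,\qquad\nu_T(F,\tau)=\sum_{\mathcal M\cap(F\times\tau^*)}\theta .$$
Let $\varphi_{F,\tau}(z)=\int_{F\times\tau^*}\varphi(z-z')\,dz'$. The area formula gives
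$$\iint\varphi(a',b')\,c_T(F+a',\tau+b')\,da'\,db'=\int\varphi_{F,\tau}\,dT^{\gamma\beta},\tag{1.2}$$
and the same identity for $\nu_T$ and $|T^{\gamma\beta}|$. In particular,
$$\mathbb E\Big[\delta^{n-j}\eta^j\sum_{F\parallel\gamma,\ \tau\parallel\beta}\nu_T(F,\tau)\Big]\le\mathbf M(T^{\gamma\beta}).\tag{1.3}$$
Hence $c_T(F)=\sum_\tau c_T(F,\tau)[\![\tau]\!]$ is almost surely a finite chain.

**Lemma 1.2.** *If $\partial T=0$, then almost surely $\partial c_T(F)=c_T(\partial F)$ for all $F\in K$.*

*Proof.* Let $\dim F=\dim\tau+1$, and denote incidence numbers by brackets. The fundamental theorem of calculus gives
$$d(\varphi_{F,\tau}\,\omega_{\gamma\beta})=\sum_{\tau'}[\tau':\tau]\,\varphi_{F,\tau'}\,\omega_{\gamma\beta'}-\sum_{F'}[F:F']\,\varphi_{F',\tau}\,\omega_{\gamma'\beta}.$$
Apply $T$ and use (1.2). ∎

A Lipschitz map $f$ is *cellular* if it sends each $j$-cell into $L^{(j)}$. It *induces* $c_T$ if $f_\#[\![F]\!]=c_T(F)$ for every cell of its domain.

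Let $r_s$, $0<s<1$, act on each coordinate as follows. It fixes the grid values, has slope $1/s$ on the intervals of relative length $s$ centred at the midpoints, and is locally constant elsewhere. We use this notation for both grids.

**Lemma 1.3.** *Let $g:K^{(2)}\to\mathbb R^3$ be Lipschitz and independent of $b$. Let $c_g(F,\tau)$ and $\nu_g(F,\tau)$ count the points of $F\cap g^{-1}(\tau^*)$ with and without the sign of $\det\nabla g^\beta$. For almost every $b$ and small $s$, the map $r_s\circ g$ is cellular and induces $c_g$, and*
$$\lim_{s\to0}\operatorname{vol}(r_s\circ g|_F)=\eta^j\sum_\tau\nu_g(F,\tau),\qquad j=\dim F .$$
*The mean of the right side over $b$ is at most $\sqrt3\operatorname{vol}(g|_F)$. The same holds for spheres.*

*Proof.* For almost every $b$, the compact set $g(F)$ misses the dual cells of dimension less than $3-j$. Hence $r_sg(F)\subset L^{(j)}$ for small $s$. The coefficient of $\tau$ in the image is the intersection number of $g|_F$ with $\tau^*$.

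By the area formula, the volume is $\eta^j$ times a sum of averages of the multiplicity functions of the maps $g^\beta|_F$. The averages are over cubes of side $s\eta$ centred at lattice points, and these are almost surely Lebesgue points. The last bound also follows from the area formula. ∎

## 2. An example

Let $\Omega=B^3$ and let $E$ be a solid torus of revolution. Cutting $E$ along a meridian disc gives a sphere $f$ with $\deg_f=\chi_E$. The map $u_\lambda(x)=\lambda f(x/|x|)$ lies in $W^{1,2}$ and has zero Jacobian, and
$$-\partial G_{u_\lambda}=\delta_0\times\partial[\![\lambda E]\!].$$
The product of a radius with $\partial[\![\lambda E]\!]$ shows that $\mathbf m(u_\lambda)\le\lambda^2\operatorname{Per}(E)$. We claim that $\mathbf m_{\rm sph}(u_\lambda)>\lambda^2\operatorname{Per}(E)$ for large $\lambda$.

First, there is $c>0$ such that every sphere $g$ with $\|\deg_g-\chi_E\|_1$ small has area at least $\operatorname{Per}(E)+c$. Consider the coaxial circles near the core of $E$, and the lines parallel and close to its axis. The complement of one such circle and one such line is homotopy equivalent to a torus, so it has trivial $\pi_2$. A sphere that misses both therefore has winding number zero on the circle. Thus $g$ meets all the lines or most of the circles. In either case it has a fixed amount of area away from $\partial E$. Near $\partial E$, lower semicontinuity gives area almost $\operatorname{Per}(E)$.

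Now take a competitor in (0.1) of cost at most $2\lambda^2\operatorname{Per}(E)$. Slice it by $|x|=t$ and project to the target. The resulting cycle differs from $\partial[\![\lambda E]\!]$ by the boundary of a chain of volume $O(\lambda^2)=o(\lambda^3)$. The current $V$ does not contribute to the slices. Outside a set of $t$ of measure $\sqrt\varepsilon$, the slice of $R$ projects to a cycle of mass at most $\sqrt\varepsilon$, which bounds a small volume.

For those $t$, the spheres of the families have total area at least $\lambda^2(\operatorname{Per}(E)+c)$. Integrating in $t$ proves the claim.

## 3. The explicit formula

### 3.1. Two technical results

The first is the grid form of Theorem C(a).

**Proposition 3.1.** *Every finite cellular 2-cycle $Z$ of $L$ equals $[\![f]\!]$ for a sphere $f:\mathbb S^2\to L^{(2)}$ of area at most $C\,\mathbf M(Z)$.*

The second converts maps on $K^{(2)}$ into smooth graphs. For $T\in\mathcal T_u$ and a cellular map $f$ on $K^{(2)}$, put
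$$D_j(f)=\delta^{n-j}\sum_{\dim F=j}\Big(\operatorname{vol}(f|_F)-\eta^j\sum_\tau\nu_T(F,\tau)\Big)^+,\qquad j=1,2 .$$
We say that $T$ has *defect at most $\Delta$* if for every $\eta>0$ there is a sequence $\delta\to0$ with the following property. With probability at least $1/2$, some cellular map $f$ on $K^{(2)}$ induces $c_T$ and satisfies $D_1(f)\le\eta$ and $D_2(f)\le\Delta$.

This event is measurable, because it depends only on the list of cells and on finitely many nonzero integers $c_T,\nu_T$.

**Theorem 3.2.** *Let $T\in\mathcal T_u$ have defect at most $\Delta$, and let $\Lambda\ge1$. There are smooth maps $u_k$ converging strictly to $u$ such that $G_{u_k}\rightharpoonup T$ and*
$$\limsup_k\mathcal A(u_k)\le\mathbf M(T)+\frac C\Lambda\,\|T\|(\{j\ge2\})+C_\Lambda\Delta,$$
*where $C_\Lambda$ depends only on $n$ and $\Lambda$.*

### 3.2. The domain

*Proof of Theorem A.* Lower semicontinuity of the mass gives $\mathcal C(u)\le\overline{\mathcal A}_{BV}(u)$. For smooth $v$ we have $\operatorname{Plat}(v,F)\le\int_F|M_2(\nabla v)|$. So Lemma 1.1 and Fatou's lemma give $\mathcal P_\delta(u)\le C\,\overline{\mathcal A}_{BV}(u)$.

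Conversely, let $T\in\mathcal T_u$ and $\mathcal P(u)<\infty$, and let $\delta\to0$ along a sequence realizing $\mathcal P(u)$. For almost every $a$, define a Lipschitz map $g$ on $K^{(2)}$ as follows. On each edge it parametrizes the curve $u$ with its jumps filled. On each square it is an almost minimizing disc.

By (1.1) and the slicing of $BV$ functions, the counts of $g$ on vertices and edges satisfy (1.2). Almost surely they therefore equal $c_T$ and $\nu_T$.

Let $f=r_s\circ g$ with $s$ small, so that $D_1(f)\le\eta$. By Lemma 1.2,
$$Z_F=c_T(F)-f_\#[\![F]\!]$$
is a cycle for each square $F$. Attach to $f|_F$ the sphere that Proposition 3.1 gives for $Z_F$. The new map induces $c_T$, and its area on $F$ is at most
$$C\Big(\operatorname{vol}(f|_F)+\eta^2\sum_\tau\nu_T(F,\tau)\Big).$$

The mean of $\delta^{n-2}\sum_F\operatorname{Plat}(u,F)$ is $\mathcal P_\delta(u)$. By Lemma 1.3, (1.3) and Markov's inequality, $T$ has defect at most $C(\mathbf M(T)+\mathcal P(u))$. Theorem 3.2 with $\Lambda=1$ completes the proof. ∎

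### 3.3. Energy lower bound

From now on in this section, $u$ is as in Theorem B.

**Lemma 3.3.** *If $S\in\mathcal V_2$ and $\partial S=-\partial G_u$, then almost all points of order two of $S$ lie over a countably $(n-2)$-rectifiable set $\Sigma\subset\Omega$.*

*Proof.* Let $\lambda=\pi_\#\|S\|$. For $|\gamma|=2$, disintegrate $(S^{\gamma\beta})_{|\beta|=2}$ as $\lambda\otimes Z^\gamma_x$, where $Z_x^\gamma$ is a 2-current of finite mass in $\mathbb R^3$.

Approximating $u$ in $W^{1,2}$ shows that $\partial G_u$ vanishes on forms with one differential $dy$. Since $S$ has no first stratum, $\partial Z_x^\gamma=0$ for $\lambda$-almost every $x$. Hence $Z_x^\gamma$ is the boundary of a function $h^\gamma(x,\cdot)\in L^{3/2}(\mathbb R^3)$.

For almost every $y$, the measure $h^\gamma(\cdot,y)\lambda$ is obtained by integrating $S^{\gamma,\{1,2\}}$ along a half-line in the third direction. Up to sign it is thus a component of the following current: slice $S$ at $(y^1,y^2)$, restrict to the half-line, and project to $\Omega$. This current is $(n-2)$-rectifiable.

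Choose a countably $(n-2)$-rectifiable set $\Sigma$ of maximal $\lambda$-measure. Then $h^\gamma(x,y)=0$ for almost every $(x,y)$ with $x\notin\Sigma$. So the second stratum of $S$ vanishes off $\Sigma\times\mathbb R^3$. ∎

By the coarea formula, the points of order two over an $\mathcal H^{n-2}$-null set carry no mass.

**Proposition 3.4.** $\ \mathcal A(u)+\mathbf m_{\rm sph}(u)\le\overline{\mathcal A}_{BV}(u)$.

*Proof.* Assume the right side is finite, and let $u_k$ be a recovery sequence. We may suppose that $G_{u_k}\rightharpoonup T=G_u+S$ and $\pi_\#\|G_{u_k}\|\rightharpoonup\mu$. Then $\mu\ge\pi_\#\|T\|$ and $\mu(\Omega)\le\overline{\mathcal A}_{BV}(u)$. Fix $0<\varepsilon<1$, and $\rho$ with $\|T\|(\{|y|>\rho\})<\varepsilon$.

*Step 1: cylinders.* Lemma 3.3 and Vitali's theorem give finitely many disjoint sets $\chi_i(A_i\times\{0\})\subset\Omega$, with union $\Gamma$, such that:

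- $A_i\subset\mathbb R^{n-2}$ is a closed cube, and $\chi_i$ is a $(1+\varepsilon)$-bi-Lipschitz $C^1$ chart;
- the points of order two of $S$ that are not over $\Gamma$ have mass less than $\varepsilon$.

Let $U_t=\bigcup_i\chi_i(A_i\times\overline B{}^2_t)$. Let $\ell_{k,i}(p)$ be the length of $u_k$ along $\chi_i(\{p\}\times\partial B_t^2)$. Strict convergence and Hölder's inequality give
$$\limsup_k\int_{U_{2t}}|\nabla u_k|\le|U_{2t}|^{1/2}\|\nabla u\|_{L^2(U_{2t})}=o(t).$$
By slicing and Fatou's lemma, after shrinking the cubes slightly, we can choose a small $t$ and a subsequence such that
$$\mu(\partial U_t)=0,\qquad\mu(U_t\setminus\Gamma)\le\varepsilon,\qquad\rho\sum_i\int_{A_i}\ell_{k,i}\le\varepsilon,$$
and such that the graphs of $u_k$ over $\partial U_t$ have bounded volume.

*Step 2: collapsing.* On $U_t\times\mathbb R^3$ define
$$\Pi(\chi_i(p,w),y)=\big(\chi_i(p,0),\ y\min\{1,\rho/|y|\}\big).$$
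Let $Q_k$ and $Q$ be the images under $\Pi$ of $G_{u_k}$ and $T$ restricted to this set.

Only strata of order at least two survive. The region $|y|>\rho'$ therefore contributes mass $O(\rho^2/\rho'^2)$, uniformly in $k$, and so $Q_k\rightharpoonup Q$. The currents $Q_k$ have bounded mass and boundary mass, and they lie in the compact Lipschitz neighbourhood retract $\Gamma\times\overline B_\rho$. The convergence is therefore flat there:
$$Q_k-Q=\partial W_k+H_k,\qquad\mathbf M(H_k)\to0 .$$
Moreover $Q=S\llcorner(\Gamma\times\mathbb R^3)+H$ with $\mathbf M(H)\le C\varepsilon$. Since $H_k$ and $H$ lie over $\Gamma$, they belong to $\mathcal V_2$.

Let $V\in\mathcal V_3$ be the restriction of $S$ to its points of order three over $\Omega\setminus\Gamma$. For large $k$ we obtain
$$\partial(Q_k+V+R)=\partial S=-\partial G_u,\qquad R\in\mathcal V_2,\quad\mathbf M(R)\le C\varepsilon .$$

*Step 3: closing the discs.* Fix such a $k$. Over each $A_i$, the current $Q_k$ is parametrized by a Lipschitz family of discs in $\overline B_\rho$. These families have total volume at most $(1+\varepsilon)^{2n}\|G_{u_k}\|(U_t\times\mathbb R^3)$.

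Divide $A_i$ into small cubes. In each of them, close the disc with parameter $p$ as follows: use the linear homotopy from its boundary loop to the loop at the centre of the cube, and then the cone over that loop from the origin. This gives finitely many families of spheres.

As the subdivision is refined, the total volume of the homotopies tends to zero. That of the cones is at most $C\rho\sum_i\int\ell_{k,i}+o(1)$. We subtract these added pieces from $R$, whose mass remains at most $C\varepsilon$.

We now have a competitor in (0.1), with $C\varepsilon$ in place of $\varepsilon$. Its cost is at most
$$(1+\varepsilon)^{2n}\big(\mu(\Gamma)+\|S\|((\Omega\setminus\Gamma)\times\mathbb R^3)\big)+C\varepsilon\le(1+\varepsilon)^{2n}\big(\mu(\Omega)-\mathcal A(u)\big)+C\varepsilon .$$
Let $\varepsilon\to0$. ∎

### 3.4. Energy upper bound

*Proof of Theorem B.* Let $\Phi_i,V,R$ satisfy (0.1).

*Step 1: removing overlaps.* Smooth each $\Phi_i$, and interpolate it on a fine product triangulation. This gives a piecewise affine family with almost the same volume. After a generic perturbation of the vertex values, distinct top-dimensional simplices of all the families are mapped into distinct $n$-planes.

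The linear homotopy between the old and new families, restricted to $\partial[0,1]^{n-2}\times\mathbb S^2$, carries a current in $\mathcal V_2$ of small mass. Absorbing it into $R$ preserves (0.1). We may therefore assume that $P=\sum_i[\![\Phi_i]\!]$ has mass $\sum_i\operatorname{vol}(\Phi_i)$ and that $\mathbf M(R)\le2\varepsilon$. Put
$$T=G_u+P+V+R\in\mathcal T_u .$$

*Step 2: the defect.* There are Lipschitz maps $g_k\to u$ in $W^{1,2}$ with $|\{g_k\ne u\}|\to0$ [EG, 6.6.3]. Fix $\delta$ and $\eta$, and apply (1.3) to the two graphs over $\{g_k\ne u\}$. It shows that, with probability tending to one, the counts of $g_k$ and $G_u$ agree on all cells of dimension at most two. On vertices and edges they are also the counts of $T$.

Take $f=r_s\circ g_k$ with $k$ large and $s$ small. For almost every $a$, each square $F$ contains $\phi_i(p)$ for only finitely many pairs $(i,p)$. Attach to $f|_F$ the corresponding spheres $r_s\circ f_i(p,\cdot)$, suitably oriented. By Lemma 1.3 they add the chain $c_P(F)$, and area $\eta^2\sum_\tau\nu_P(F,\tau)+o(1)$.

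The missing chain is $c_R(F)$, and it is a cycle by Lemma 1.2. Attach a sphere for it by Proposition 3.1. The resulting map induces $c_T$.

On squares we have $\nu_T\ge\nu_{G_u}+\nu_P-\nu_R$. Therefore
$$D_2(f)\le C\delta^{n-2}\eta^2\sum_{\dim F=2}\ \sum_\tau\nu_R(F,\tau)+o(1).$$
By (1.3) and Markov's inequality, $T$ has defect at most $\Delta$ for every $\Delta>C\,\mathbf M(R)$.

*Step 3: conclusion.* Theorem 3.2 gives
$$\overline{\mathcal A}_{BV}(u)\le\mathcal A(u)+\Big(1+\frac C\Lambda\Big)\Big(\sum_i\operatorname{vol}(\Phi_i)+\mathbf M(V)+\mathbf M(R)\Big)+C_\Lambda\mathbf M(R).$$
Take the infimum over competitors, let $\varepsilon\to0$, and then let $\Lambda\to\infty$. Together with Proposition 3.4 this proves the formula.

The same inequality with no families, $V=0$, $R=S$ and $\Lambda=1$ gives $\mathbf m_{\rm sph}\le C\,\mathbf m$. The inequality $\mathbf m\le\mathbf m_{\rm sph}$ follows from (0.1). ∎

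## 4. Proofs

### 4.1. Cycles in $\mathbb R^3$ and spheres

For $\sigma>0$ and $h\in L^1(\mathbb R^3,\mathbb Z)$, let
$$N_\sigma(h)=\inf_f\big\{\operatorname{vol}(f)+\sigma^{-1}\|h-\deg_f\|_1\big\},$$
where $f$ ranges over spheres. This functional is even and subadditive, and $N_\sigma(h)\le\|h\|_1/\sigma$. Hence it is continuous in $L^1$.

The nearest point projection onto a convex body $Q$ does not increase area, and it turns $\deg_f$ into $\chi_Q\deg_f$. Thus
$$N_\sigma(\chi_Qh)\le N_\sigma(h).\tag{4.1}$$

**Lemma 4.1.** *There is an absolute constant $\kappa>0$ with the following property. Let $\sigma>0$, and let $H$ be a bounded set of finite perimeter such that*
$$\operatorname{Per}(H)\le\operatorname{Per}(H')+\kappa N_\sigma(\chi_H-\chi_{H'})\quad\text{for all bounded }H'.\tag{4.2}$$
*Then $|H|=0$.*

*Proof.* Suppose $|H|>0$. By (4.2), $H$ minimizes perimeter up to the error $(\kappa/\sigma)|H\triangle H'|$. In $\mathbb R^3$ this implies that $H$ is equivalent to an open set with $C^1$ boundary [Ma, Theorems 21.8 and 28.1].

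*Step 1: the first scale at which $H$ is not flat.* For $y\in\partial H$, call $H$ *flat* in $B_r(y)$ if, for some unit vector $e$,
$$B_r(y)\cap\{(y'-y)\cdot e<-\varepsilon_0r\}\subset B_r(y)\cap H\subset\{(y'-y)\cdot e<\varepsilon_0r\}.$$
Here $\varepsilon_0$ is a small absolute constant. Flatness holds at every boundary point for all small $r$, and it fails for large $r$.

Dilations preserve (4.2) and change only $\sigma$. So we may assume that $H$ is flat in all balls of radius less than $1$ centred on $\partial H$, that $0\in\partial H$, and that $H$ is not flat in $B_s(0)$ for some $s\in[1,2]$.

Reifenberg's topological disc theorem [Re] now gives an absolute $r_0<1/3$ with the following property. Each set $\partial H\cap B_{3r_0}(y)$ lies in a subset of $\partial H$ homeomorphic to a disc, and hence has genus zero.

*Step 2: estimates independent of $\sigma$.* We claim that
$$N_\sigma(\chi_{H\cap B_{r_0}(y)})\le C(1+p),\qquad p=\sup_y\operatorname{Per}(H,B_1(y)).\tag{4.3}$$
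By $C^1$ approximation we may assume for this estimate that $\partial H$ is smooth. Choose $t\in(r_0,2r_0)$ so that $\partial B_t(y)$ meets $\partial H$ transversally, in curves of total length at most $Cp$.

The surfaces $\partial H\cap B_t(y)$ and $H\cap\partial B_t(y)$ both have genus zero, and these curves are their common boundary. Coning the curves from $y$ closes each of the two surfaces into a union of spheres, and the cones cancel in the sum. This bounds $N_\sigma(\chi_{H\cap B_t(y)})$, and (4.1) gives (4.3).

Cutting a ball into small convex pieces and using (4.1) again, we obtain
$$N_\sigma(\chi_{H\cap B_R(y)})\le CR^3(1+p)\qquad(R\ge1).\tag{4.4}$$
Taking $H'=H\setminus B_1(y)$ in (4.2) gives $p\le4\pi+C\kappa(1+p)$. So $p\le C$ when $\kappa$ is small.

*Step 3: compactness.* If the lemma is false, there are sets $H_k$, normalized as in Step 1, with $\kappa_k\to0$. By Step 2, a subsequence converges in $L^1_{\rm loc}$ to a set $H_\infty$.

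Flatness at scales below $1$ gives uniform lower density bounds for $H_k$ and for its complement. So every limit of points of $\partial H_k$ lies in $\partial H_\infty$. In particular $0\in\partial H_\infty$.

We show that $H_\infty$ minimizes perimeter. Let $E$ agree with $H_\infty$ outside a ball, and let $\varepsilon>0$. For a suitable larger ball $B$, the traces of $H_k$ on $\partial B$ converge in $L^1$ along a subsequence. Moreover, there is a polyhedral set $E'$ with
$$\operatorname{Per}(E',B)+\int_{\partial B}|\chi_{E'}-\chi_{H_\infty}|\le\operatorname{Per}(E,B)+\varepsilon .$$
The set $E'\cap B$ is a finite union of convex pieces, so $N_\sigma(\chi_{E'\cap B})$ is bounded independently of $\sigma$. Use $(E'\cap B)\cup(H_k\setminus B)$ in (4.2). By (4.4) the term containing $\kappa_k$ tends to zero. Hence $\operatorname{Per}(H_\infty,B)\le\operatorname{Per}(E,B)+\varepsilon$.

A nontrivial perimeter minimizer in $\mathbb R^3$ is a half-space [Ma, Chapter 28]. So $\partial H_k\cap B_3$ lies in an arbitrarily thin neighbourhood of a plane through $0$, with $H_k$ on one side and its complement on the other. Then $H_k$ is flat in $B_s(0)$ for all $s\in[1,2]$, a contradiction. ∎

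*Proof of Theorem C(a).* Let $E$ be a set of finite perimeter contained in a cube $Q$. Let $H$ minimize
$$\operatorname{Per}(H)+\kappa N_\sigma(\chi_H-\chi_E)$$
among subsets of $Q$. By (4.1), and because intersection with $Q$ does not increase perimeter, $H$ minimizes among all bounded sets.

Subadditivity now gives (4.2), so $H$ is null. Comparing with $E$, we get $\kappa N_\sigma(\chi_E)\le\operatorname{Per}(E)$.

Write $Z=\partial(h[\![\mathbb R^3]\!])$ with $h\in BV(\mathbb R^3,\mathbb Z)$ compactly supported. Summing over the level sets of $h$ gives $\kappa N_\sigma(h)\le\mathbf M(Z)$. Letting $\sigma\to0$, we find spheres of area at most $2\mathbf M(Z)/\kappa$ whose winding numbers converge to $h$ in $L^1$. ∎

*Proof of Proposition 3.1.* Now $h$ is constant on the cubes of $L$. Take a sphere as above with $\|\deg_f-h\|_1<\eta^3/4$, and translate it by a uniformly random vector of $(-\eta/2,\eta/2)^3$.

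With probability at least $3/4$, its winding number equals $h$ at the centre of every cube. Its intersection numbers with the dual edges are then the coefficients of $Z$. Lemma 1.3 and Markov's inequality give the required sphere. ∎

### 4.2. Flattening

**Lemma 4.2.** *Let $\mu$ be a finite measure on an open set $U\subset\mathbb R^d$, and let $\mathsf p_z$ be a bounded Borel field of linear projections. Suppose that at $\mu$-almost every $z$ with $\mathsf p_z\ne I$, the measure $\mu$ has an approximate tangent space, of any dimension, contained in the range of $\mathsf p_z$.*

*Then there are smooth maps $\Psi_i:U\to U$, each equal to the identity off a compact set, such that*
$$\Psi_i\to\mathrm{id}\text{ uniformly},\qquad|D\Psi_i|\le C(1+\sup|\mathsf p|),\qquad D\Psi_i\to\mathsf p\text{ in }\mu\text{-measure}.$$
*If the projections are orthogonal, the $\Psi_i$ are diffeomorphisms. If every $I-\mathsf p_z$ takes values in a fixed subspace, so does $\Psi_i-\mathrm{id}$.*

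*Proof.* Fix $\varepsilon>0$ and write $g_z(z')=(I-\mathsf p_z)(z'-z)$. For almost every $z$ with $\mathsf p_z\ne I$ and all small $r$, all but a fraction $C\varepsilon$ of $\mu(B_r(z))$ is carried by the points $z'$ with
$$|z'-z|<(1-\varepsilon)r,\qquad|g_z(z')|<\varepsilon r,\qquad|\mathsf p_{z'}-\mathsf p_z|<\varepsilon .$$
Besicovitch's theorem gives finitely many disjoint such balls, of arbitrarily small radii, that cover $\{\mathsf p\ne I\}$ up to measure $\varepsilon$. On each of them put
$$\Psi(z')=z'-(1-\varepsilon)\,\chi_1\Big(\frac{|z'-z|}r\Big)\,\chi_2\Big(\frac{|g_z(z')|}{\varepsilon r}\Big)\,g_z(z').$$
The cut-offs are smooth and nonincreasing. The first equals $1$ on $[0,1-\varepsilon]$, vanishes near $1$, and has slope at most $2/\varepsilon$. The second equals $1$ on $[0,1]$ and vanishes beyond $2$.

Since $|g_z|\le2\varepsilon r$ where $\chi_2\ne0$, the derivative bound holds. At the points listed above, $D\Psi=\mathsf p_z+\varepsilon(I-\mathsf p_z)$. If $\mathsf p_z$ is orthogonal, $\Psi$ preserves each ray normal to $z+\operatorname{im}\mathsf p_z$ and has positive derivative along it, so it is a diffeomorphism. ∎

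### 4.3. Proof of the approximation theorem

We prove Theorem 3.2. Until the last step, the approximating maps are Lipschitz and are defined on open sets that exhaust $\Omega$.

We use twice the following consequence of the homotopy formula. If $\Psi$ is the identity off a compact set, then on a fixed test form $\Psi_\#G_v-G_v$ is bounded by a constant times
$$\|\Psi-\mathrm{id}\|_\infty(1+\operatorname{Lip}\Psi)^n\mathcal A(v).\tag{4.5}$$

*Step 1: extension to all cells.* Let $f$ be cellular on $K^{(2)}$ and induce $c_T$, and let $F$ be a 3-cell. Choose $\sum_\tau|c_T(F,\tau)|$ disjoint small cubes inside $F$. Map them by similarities onto the cubes $\tau$, with the orientations and multiplicities prescribed by $c_T(F)$.

The boundary of the remaining part of $F$ is now mapped into $L^{(2)}$. By Lemma 1.2, its total homology class is zero. Since $L^{(2)}$ is simply connected, the Hurewicz theorem gives $\pi_2(L^{(2)})=H_2(L^{(2)})$. So the map extends to the remaining part with values in $L^{(2)}$. The extension can be taken Lipschitz, because finite subcomplexes are Lipschitz neighbourhood retracts. Thus
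$$f_\#[\![F]\!]=c_T(F),\qquad\operatorname{vol}(f|_F)\le\eta^3\sum_\tau\nu_T(F,\tau).$$
On cells of higher dimension take any Lipschitz extension.

*Step 2: graphs.* Put $v_t=f\circ r_t$ on the union of the $n$-cells of $K$. Consider the set that $r_t$ maps into the relative interior of a $j$-cell $F$ with directions $\gamma$. It has measure $O(t^j)$. There $v_t$ depends only on $x^\gamma$, and $|\nabla v_t|=O(1/t)$.

On this set, minors of order greater than $j$ vanish, and those of order less than $j$ tend to zero in $L^1$. So, as $t\to0$, the graphs converge inside the union of the $n$-cells to the current $T^{a,b}$ with components
$$\sum_{F\parallel\gamma,\ \tau\parallel\beta}c_T(F,\tau)\,\mathcal H^n\llcorner(F^*\times\tau).$$
Moreover, for continuous $g\ge0$ on $\mathbb R^n$,
$$\limsup_{t\to0}\sum_{|\beta|=|\gamma|}\int g(x)\,d|G_{v_t}^{\gamma\beta}|\le\sum_{F\parallel\gamma}\operatorname{vol}(f|_F)\int_{F^*}g .\tag{4.6}$$

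*Step 3: choice of the grids, and flattening in $x$.* Fix $\varepsilon>0$ and finitely many test forms. Riemann sums of an $L^1$ function over a randomly translated lattice converge in mean to its integral as the mesh tends to zero. We apply this three times.

(i) Up to an error of mean $O(\delta+\eta)$, the $\gamma\beta$-component of $T^{a,b}$ tested with $\varphi$ is a Riemann sum of
$$w\mapsto\sum_{z\in\mathcal M,\ (x^{\bar\gamma},y^\beta)=w}\theta\,\varphi\,\operatorname{sgn}\langle\omega_{\gamma\beta},\xi\rangle .$$
The integral of this function is $\int\varphi\,dT^{\gamma\beta}$. So, with probability tending to one as $\delta,\eta\to0$, the current $T^{a,b}$ is $\varepsilon$-close to $T$ on the chosen forms.

(ii) For $|\beta|=j$, let $\vartheta_\beta(x)$ be the sum of $\theta(x,y)$ over the points $(x,y)\in\mathcal M$ such that $y$ lies in the dual of a cell parallel to $\beta$. Put $\varrho_\beta=\eta^j\vartheta_\beta\mathcal H^{n-j}$.

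By the coarea and area formulas, for almost every $b$ this is an $(n-j)$-rectifiable measure on $\Omega$. Its total mass is a Riemann sum of a function with integral $\mathbf M(T^\beta)$. So $\varrho_\beta(\Omega)\le\mathbf M(T^\beta)+\varepsilon$ with probability tending to one as $\eta\to0$.

(iii) Fix $b$, and let $t_\beta$ be a unit tangent $(n-j)$-vector of $\varrho_\beta$. Almost surely $\sum_{\tau\parallel\beta}\nu_T(F,\tau)=\sum_{x\in F}\vartheta_\beta(x)$. For bounded, uniformly continuous $g\ge0$ it follows that
$$\eta^j\sum_{F\parallel\gamma,\ \tau\parallel\beta}\nu_T(F,\tau)\int_{F^*}g\le\int g\,|\langle t_\beta,e_{\bar\gamma}\rangle|\,d\varrho_\beta+\varepsilon,$$
with probability in $a$ tending to one as $\delta\to0$.

Fix a small $\eta<\varepsilon$. Call $(a,b)$ *good* if the map $f$ in the definition of defect exists and the conclusion of (i) holds. Along the given sequence $\delta\to0$, good pairs eventually have probability at least $2/5$. Hence, for a set of $b$ of probability at least $1/4$, there are infinitely many $\delta$ for which the good values of $a$ have probability at least $1/5$. Fix such a $b$ that also satisfies (ii).

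Rectifiable measures of different dimensions are mutually singular, and those of equal dimension share their tangent spaces. Apply Lemma 4.2 to $\sum_\beta\varrho_\beta$ and the orthogonal projections onto its tangent spaces. For the resulting diffeomorphisms $\Psi$, put $g_\gamma=|\Lambda_{n-j}D\Psi\,e_{\bar\gamma}|$.

These functions are bounded by $C$. They converge in $\varrho_\beta$-measure to $|\langle t_\beta,e_{\bar\gamma}\rangle|$, and the squares of these limits sum to one. So we can fix $\Psi$, arbitrarily close to the identity, with
$$\sum_\gamma\int g_\gamma\,|\langle t_\beta,e_{\bar\gamma}\rangle|\,d\varrho_\beta\le\varrho_\beta(\Omega)+\varepsilon .$$

Next choose a small $\delta$ and a good $a$ for which (iii) holds for $g=g_\gamma$ and $g=1$. Let $w=v_t\circ\Psi^{-1}$ with $t$ small. The triangle inequality gives
$$\mathbf M(G_w^\beta)\le\sum_\gamma\int g_\gamma\,d|G_{v_t}^{\gamma\beta}|.$$
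By (4.6) and Step 1,
$$\sum_{|\beta|=j}\mathbf M(G_w^\beta)\le\sum_{|\beta|=j}\mathbf M(T^\beta)+C\varepsilon+CD_j(f),$$
where $D_0=D_3=0$. By (i) and (4.5), $G_w$ is close to $T$ on the chosen forms.

A diagonal argument now gives maps $w_k$ with $G_{w_k}\rightharpoonup T$. By lower semicontinuity, the numbers
$$\Delta_\beta=\lim_k\mathbf M(G^\beta_{w_k})-\mathbf M(T^\beta)$$
are nonnegative. Therefore
$$\Delta_\beta=0\quad(|\beta|\ne2),\qquad\Delta_\beta\le C\Delta\quad(|\beta|=2).$$

*Step 4: flattening in $y$.* At a point of $\mathcal M$ of order $j$, the tangent plane has the form
$$\{(x,Ax+y'):x\in X,\ y'\in Y\}.$$
Here $\dim X=n-j$, $\dim Y=j$, and $A:\mathbb R^n\to Y^\perp$ vanishes on $X^\perp$. The plane lies in the range of the projection $\mathsf p(x,y)=(x,Ax+\pi_Yy)$.

Let $\zeta_Y$ be a unit $j$-vector of $Y$. Writing $\xi$ as the product of $\zeta_Y$ with the vectors $(e,Ae)$, for $e$ in a basis of $X$, we find
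$$\Lambda_n\mathsf p\;\xi^\beta=\langle\zeta_Y,e_\beta\rangle^2\,\xi\quad(|\beta|=j),\qquad\Lambda_n\mathsf p\;\xi^\beta=0\quad(|\beta|\ne j).\tag{4.7}$$
The coefficients in (4.7) sum to one. Moreover, $\Lambda_n\mathsf p$ annihilates every stratum of order greater than $j$.

Let $\mathbf V^\beta(dz,d\zeta)$ be a weak limit of the joint distributions of position and unit direction of the vector measures $G_{w_k}^\beta$. Its barycentre is $T^\beta$. If $\bar\zeta(z)$ is a unit polar vector of $T^\beta$, then
$$\int(1-\zeta\cdot\bar\zeta)\,d\mathbf V^\beta\le\Delta_\beta .\tag{4.8}$$
In particular $\mathbf V^\beta=|T^\beta|\otimes\delta_{\bar\zeta}$ when $|\beta|\ne2$.

Let $\mu$ be the sum of the $z$-marginals of the $\mathbf V^\beta$. At $\|T\|$-almost every point, $\mu$ has the same tangent plane as $\mathcal M$. Fix $\Lambda'\ge\Lambda$. Let $E$ be the set of such points at which either $j\le1$ and $|A|\le\Lambda'$, or $j=2$ and $|A|\le\Lambda$. Redefine $\mathsf p=I$ off $E$.

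Lemma 4.2 gives maps $\Psi_i$ that preserve $x$. Hence $\Psi_{i\#}G_{w_k}$ is the graph of a Lipschitz map $w_{k,i}$, and
$$\limsup_i\limsup_k\mathcal A(w_{k,i})\le\sum_\beta\Big(\Delta_\beta+\int|\Lambda_n\mathsf p\,\zeta|\,d\mathbf V^\beta\Big).$$

For $|\beta|\ne2$ the integral equals $\int|\Lambda_n\mathsf p\,\xi^\beta|\,d\|T\|$. For $|\beta|=2$ we distinguish three regions. The integrand vanishes on $E\cap\{j\le1\}$, and it equals $1$ off $E$. On $E\cap\{j=2\}$ the norm of $\Lambda_n\mathsf p$ is bounded in terms of $\Lambda$. Treating separately the cases of $\zeta$ near to and far from $\bar\zeta$, we get there
$$|\Lambda_n\mathsf p\,\zeta|\le\big(|\Lambda_n\mathsf p\,\bar\zeta|+\Lambda^{-1}\big)\,\zeta\cdot\bar\zeta+C_\Lambda(1-\zeta\cdot\bar\zeta).$$
By (4.8), the limiting area is therefore at most
$$\int\sum_\beta|\Lambda_n\mathsf p\,\xi^\beta|\,d\|T\|+\frac C\Lambda\|T\|(\{j=2\})+C_\Lambda\Delta .$$

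The last integrand is controlled as follows.

- On $E$ it equals $1$, by (4.7).
- Where $j=3$ it equals $1$.
- Where $j=2$ and $|A|>\Lambda$, the second stratum of $\xi$ has norm at most $1/\Lambda$, so the integrand is at most $1+\sqrt3/\Lambda$.
- Where $j\le1$ and $|A|>\Lambda'$, it is at most $C$. The measure of this set tends to zero as $\Lambda'\to\infty$.

This is the required area bound.

Repeat the computation with the norm of the first stratum in place of the full norm. The maps $\Lambda_nD\Psi_i$ do not lower the order, so only $|\beta|\le1$ contributes, and for these indices $\Delta_\beta=0$. Formula (4.7) gives
$$\limsup_i\limsup_k\int|\nabla w_{k,i}|\le|Du|(\Omega)+o(1)\qquad\text{as }\Lambda'\to\infty .$$
By (4.5), a diagonal sequence satisfies both bounds and its graphs still converge to $T$.

*Step 5: smooth maps on $\Omega$.* Flowing along a vector field transversal to $\partial\Omega$ gives diffeomorphisms of $\mathbb R^n$ that are $C^1$-close to the identity and map $\overline\Omega$ into $\Omega$. Compose with these, mollify, and take a further diagonal sequence $u_k\in C^\infty(\overline\Omega,\mathbb R^3)$.

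Convergence of the strata of order zero implies $u_k\to u$ in measure. The gradient bound and Poincaré's inequality improve this to convergence in $L^1$. Since $\limsup_k\int|\nabla u_k|\le|Du|(\Omega)$, the convergence is strict. ∎

## 5. Final remarks and open questions

### 5.1. A counterexample in codimension four

We prove Theorem C(b). By projection it is enough to treat $m=4$. Write points of $\mathbb R^4$ as $(z,w)\in\mathbb C^2$, and let $dA$ be the area form of the $z$-plane. Let $\overline N(Z)$ be the infimum of $\liminf_k\operatorname{vol}(f_k)$ over sequences of spheres with $[\![f_k]\!]\rightharpoonup Z$.

*Step 1: branched cycles.* On $Q=[0,1]^2$ put $s=d\,e^{i\vartheta/2}$. Here $\vartheta$ is the angle about the centre of $Q$, and $d$ is the distance to the union of the centre and $\partial Q$. This function is defined up to sign, and we extend it periodically. For a large even integer $B$, set
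$$r_k=B^{-k^2},\qquad s_k(z)=k^{-1}r_k\,s(z/r_k).$$
The squares of the grid $r_k\mathbb Z^2$ are called cells of level $k$. On such a cell, each $s_j$ with $j<k$ has two branches, with Lipschitz constant $C/j$. Also $\sum_{i>j}|s_i|\le r_{j+1}$.

The sums $\sum_{k\le J}\pm s_k$ form a Lipschitz $2^J$-valued map that vanishes on $\partial Q$. Its graph minus $2^J[\![Q\times\{0\}]\!]$ is an integral cycle $Z_J$ [DLS]. Averaging over the signs cancels the cross terms in the Dirichlet integral, so
$$\mathbf M(Z_J)\le C2^J\Big(1+\sum_kk^{-2}\Big)\le C2^J .$$

Define the compact sets
$$G=\{z\in Q:|s_j(z)|\ge B^jr_{j+1}\text{ for all }j\},\qquad X=\Big\{\Big(z,\sum_k\pm s_k(z)\Big):z\in G\Big\}.$$
We have $|Q\setminus G|\le C\sum_jjB^{-j-1}$, so $|G|>0$ for large $B$. The set $X$ misses $\{w=0\}$. Therefore, for smooth functions $\varphi$ with $0\le\varphi\le1$ decreasing to $\chi_X$,
$$\lim_{\varphi\downarrow\chi_X}\ \lim_{J\to\infty}2^{-J}Z_J(\varphi\,dA)=|G|.\tag{5.1}$$

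*Step 2: rectifiable currents vanish on $\chi_X\,dA$.* It is enough to show that $S=\{z:(z,g(z))\in X\}$ is null for every Lipschitz map $g$. Let $S_k$ be the union of the cells of level $k$ that meet $S$. In this step constants may depend on $g$.

At a point of $G$, two different sums $\sum_{j<k}\pm s_j$ differ by at least $B^{k-1}r_k$. On a cell $q$ of level $k$, each such sum and $g$ oscillate by at most $Cr_k\log k$. For large $k$, all points of $S\cap q$ therefore have the same first $k-1$ signs.

Subtract the corresponding branch from $g$. This gives a map $h$ on $q$, with Lipschitz constant $C\log k$, such that
$$\operatorname{dist}(h,\{\pm s_k\})\le Cr_{k+1}\log k\quad\text{on }S_{k+1}\cap q .$$

Consider a circle about the centre of $q$, of radius $\rho\in[r_k/8,r_k/4]$. On it $|s_k|=\rho/k$, and $s_k$ has no continuous branch. So $\operatorname{dist}(h,\{\pm s_k\})\ge\rho/k$ at some point of the circle. This distance remains at least $\rho/(2k)$ on an arc of length $cr_k/(k\log k)$. For large $k$ the arc misses $S_{k+1}$. Hence
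$$|S_{k+1}|\le\Big(1-\frac c{k\log k}\Big)|S_k|,$$
and $|S|=0$ because $\sum_k1/(k\log k)$ diverges.

*Step 3: cutting spheres.* A Riemannian sphere of area $A\ge1$ can be cut into at most $CA$ pieces of area at most $1$, along curves of total length at most $CA$. We recall the argument of [LT, MT].

Work in a conformal chart, with a piece of area $A'>1$. Take a smallest Euclidean disc $B_r$ that contains a tenth of this area. Since $B_{2r}$ is covered by seven discs of radius $r$, it contains at most seven tenths. By the Cauchy–Schwarz inequality, some concentric circle of radius between $r$ and $2r$ cuts the piece along a length at most $C\sqrt{A'}$.

Repeat until all pieces have area at most $1$. Each cut reduces areas by a factor at least $10/9$. So the pieces with area in $[(10/9)^i,(10/9)^{i+1})$ are disjoint, and summing over $i$ gives the length bound. Each final piece has area at least $1/10$, which bounds their number.

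*Step 4: $2^{-J}\overline N(Z_J)\to\infty$.* Suppose not. Along a subsequence there are then smooth spheres $f_J$ of area at most $C2^J$, lying in a fixed ball, such that $2^{-J}([\![f_J]\!]-Z_J)\rightharpoonup0$ near $X$.

Apply Step 3 to the pulled-back metric, plus a small multiple of the round one. This writes $[\![f_J]\!]$ as a sum of at most $C2^J$ integral currents of mass at most $1$, whose boundary masses sum to at most $C2^J$. Given $\Lambda$, discard those with boundary mass greater than $\Lambda$. There are at most $C2^J/\Lambda$ of them.

The others lie in a weakly compact metrizable set of integral currents, by the Federer–Fleming theorem. Giving each of them weight $2^{-J}$ and passing to the limit, we obtain a finite measure $\varpi$ on that set with
$$\Big|\lim_J2^{-J}Z_J(\varphi\,dA)-\int R(\varphi\,dA)\,d\varpi(R)\Big|\le\frac C\Lambda .$$
Let $\varphi\downarrow\chi_X$. By (5.1), Step 2 and dominated convergence, $|G|\le C/\Lambda$. This is false for large $\Lambda$.

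*Step 5: conclusion.* Choose $J_i$ with $\overline N(Z_{J_i})\ge4^i2^{J_i}$, and dilate $Z_{J_i}$ by the factor $2^{-(i+J_i)/2}$. The new cycles have mass at most $C2^{-i}$ and satisfy $\overline N\ge2^i$. They lie in balls of summable radii. Translate them so that the doubled balls are disjoint and lie in a bounded set, and let $Z$ be their sum.

For each $i$ there is a $C$-Lipschitz map that is the identity on the $i$-th ball and is constant outside its double. Composing spheres with it gives $\overline N(Z)\ge2^i/C$. Hence $\overline N(Z)=\infty$.

Finally, let $\Gamma$ be an $(n-2)$-plane meeting $\Omega$, and put
$$T=G_0+[\![\Gamma\cap\Omega]\!]\times Z\in\mathcal T_0 .$$
Suppose $G_{u_k}\rightharpoonup T$ with bounded areas. Compose with a smooth map that is the identity near $\{0\}\cup\operatorname{spt}Z$ and is constant far away, so that the $u_k$ are uniformly bounded.

By slicing, there is a small 2-disc $D$ normal to $\Gamma$ and a subsequence with the following properties: the maps $u_k|_D$ have bounded area, the loops $u_k|_{\partial D}$ have bounded length, and $u_{k\#}[\![D]\!]\rightharpoonup\pm Z$. The loops then tend weakly to zero, and so do the cones over them. Closing the discs with these cones gives spheres of bounded area converging to $\pm Z$, a contradiction. ∎

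### 5.2. Open questions

The exact formula is proved here only for $W^{1,2}$ maps. For a general $BV$ map into $\mathbb R^3$, Theorem A determines the relaxed area up to a dimensional constant, and we do not know its exact value.

Theorem C(b) shows that the last assertion of Theorem A is false for $m\ge4$. It concerns one particular current, however, and does not decide whether $\mathcal C(u)+\mathcal P(u)<\infty$ implies $\overline{\mathcal A}_{BV}(u)<\infty$ in those codimensions.
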